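\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Counting Heteroclinic Points by Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Killough and Putnam that heteroclinic
points of an irreducible Smale space equidistribute to the Bowen measure, and of
their asymptotic formula for the number of these points. In a small rectangle the
points are the crossings of a family of rows with a family of columns, and each
family is counted by mixing. No resolving maps are needed. The theorem was
originally stated for arbitrary relatively compact open subsets of an unstable set
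and a stable set, and an example in the full $2$-shift shows that it is false in
that generality. We prove it when the two subsets have boundaries of measure zero,
and for arbitrary relatively compact open subsets once the points near the edges
are discarded.
\end{abstract}

\maketitle

\section{Introduction}

Smale spaces are Ruelle's topological model \cite{ruelle78} for the basic sets of
Axiom A diffeomorphisms \cite{smale67}. The data are a homeomorphism $\varphi$ of a
compact metric space $(X,d)$, constants $\epsilon_X>0$ and $0<\theta<1$, and a
continuous bracket $[x,y]\in X$ defined for $d(x,y)\le\epsilon_X$. The identities
\[
[x,x]=x,\qquad [[x,y],z]=[x,z]=[x,[y,z]],\qquad
\varphi[x,y]=[\varphi(x),\varphi(y)]
\]
are required wherever they make sense. For $\epsilon\le\epsilon_X$, the local stable
set $X^s(x,\epsilon)$ consists of the points $y$ with $d(x,y)<\epsilon$ and
$[x,y]=y$. The local unstable set $X^u(x,\epsilon)$ is defined by $[y,x]=y$ instead.
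The last axiom is that $\varphi$ contracts the former, and $\varphi^{-1}$ the latter,
by the factor $\theta$. Thus for $k\ge0$,
\begin{equation}\label{contract}
\varphi^k(X^s(x,\epsilon))\subset X^s(\varphi^k(x),\theta^k\epsilon),\quad
\varphi^{-k}(X^u(x,\epsilon))\subset X^u(\varphi^{-k}(x),\theta^k\epsilon).
\end{equation}

The points forward asymptotic to $x$ form the global stable set $X^s(x)$, and those
backward asymptotic to $x$ form the global unstable set $X^u(x)$. Each carries the
locally compact topology generated by the local sets of the same type. For their
subsets, the words open, compact, closure and boundary refer to this topology.
Points of $X^u(x)\cap X^s(y)$ are called \emph{heteroclinic}.

When $(X,\varphi)$ is irreducible, we write $\log\lambda$ for its topological entropy
and $\mu$ for its unique measure of maximal entropy, the Bowen measure. Ruelle and
Sullivan \cite{ruellesullivan} showed that $\mu$ is locally the product of measures
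$\mu^u$ and $\mu^s$ carried by the unstable and stable sets.

Bowen \cite{bowen71} obtained $\mu$ as the limiting distribution of periodic points,
and Killough and Putnam \cite{KP} obtained it from heteroclinic points. They also
gave an asymptotic count, refining Mendoza's result \cite{mendoza89} on the growth
rate of homoclinic orbits (see \cite{liaowei} for recent work on that rate). Their
proof starts with a matrix computation for shifts of finite type. It then invokes
the lifting theorem of \cite{putnam05} to reach $X$ by two resolving factor maps, and
carries $\mu^u$, $\mu^s$, the counts and the limit measures through each of them.

Here we work directly in $X$. In a rectangle, a long piece of unstable set is
essentially a union of rows, and a long piece of stable set is essentially a union of
columns. The number of intersections is the number of rows times the number of
columns. All rows have the same measure, so they can be counted by measuring their
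union, which mixing allows us to do; likewise for columns. We assume only two
classical facts about $\mu$: its product structure, which is needed even to state the
count, and its mixing. Nothing proved in \cite{KP} is used.

The main result is Theorem \ref{irred}. It corresponds to Theorems 2.7 and 2.9 of
\cite{KP} (we refer throughout to the arXiv version), with one necessary change. As
printed, those theorems lack a boundary hypothesis and are false, as Example
\ref{counter} shows. We prove them for sets with null boundary, and we prove
equidistribution for every pair of sets for which the counting formula is true. We
also prove both conclusions for all the sets allowed in \cite{KP}, after trimming
the edges.

The ingredients have well-known sources. Thickening a piece of unstable set in order
to apply mixing, as in Lemma \ref{leaf}, is Margulis's device \cite{margulis}, and
that lemma is classical; compare \cite{bowenmarcus}. The view of $\mu$ as an
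intersection of stable and unstable objects comes from \cite{ruellesullivan}.
Bedford, Lyubich and Smillie \cite{BLS} compute such intersections disk by disk for
polynomial diffeomorphisms of $\mathbb{C}^2$. For geodesic flows, Parkkonen and
Paulin \cite{PP} use mixing to prove a related theorem on common perpendiculars.

\section{Main Results}

We begin with the topologically mixing case and the sets introduced in \cite{KP}.
Convergence of measures always means weak-$\ast$ convergence.

\begin{definition}\label{defmix}
Suppose that $(X,\varphi)$ is a mixing Smale space and $x,y\in X$. Given non-empty,
relatively compact open sets $B\subset X^u(x)$ and $C\subset X^s(y)$, put
\[
h^k_{B,C}=\varphi^k(B)\cap\varphi^{-k}(C),\qquad
\mu^k_{B,C}=\frac{1}{\#h^k_{B,C}}\sum_{z\in h^k_{B,C}}\delta_z .
\]
\end{definition}

The first theorem shows, in particular, that $h^k_{B,C}$ is finite and non-empty for
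large $k$, so that $\mu^k_{B,C}$ is defined.

\begin{thrm}\label{count}
For all $B$, $C$ as in Definition \ref{defmix},
\[
\mu^u(B)\mu^s(C)\le\liminf_{k\to\infty}\frac{\#h^k_{B,C}}{\lambda^{2k}}
\le\limsup_{k\to\infty}\frac{\#h^k_{B,C}}{\lambda^{2k}}
\le\mu^u(\overline B)\mu^s(\overline C),
\]
and $\frac1{2k}\log\#h^k_{B,C}\to\log\lambda$. If
$\mu^u(\partial B)=\mu^s(\partial C)=0$, then
\begin{equation}\label{formula}
\lim_{k\to\infty}\lambda^{-2k}\#h^k_{B,C}=\mu^u(B)\mu^s(C).
\end{equation}
\end{thrm}

\begin{thrm}\label{equi}
Let $B$, $C$ be as in Definition \ref{defmix}. If
$\mu^u(\partial B)=\mu^s(\partial C)=0$, or more generally if \eqref{formula} holds,
then $\mu^k_{B,C}\to\mu$.
\end{thrm}

The boundary condition holds for compact open sets, and for $X^u(x,r)$ and
$X^s(y,r)$ for all but countably many small $r$. It cannot simply be omitted.

\begin{example}\label{counter}
Take $X=\{0,1\}^{\mathbb Z}$ with the left shift $\sigma$, so that $\lambda=2$ and
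$\mu$ is the fair Bernoulli measure. Let $x=y$ be the zero sequence, and set
\begin{align*}
D_j&=\{z \mid z_j=z_{2j}=1,\ \ z_i=0\text{ for }i\le0\text{ and for }2j<i\le4j\},\\
B&=\textstyle\bigcup_{j\ge1}D_j,\qquad C=\{z\mid z_i=0\text{ for }i>0\}.
\end{align*}
Both $B\subset X^u(x)$ and $C\subset X^s(y)$ are open and relatively compact. The set
$\sigma^{-k}(h^k_{B,C})$ consists of the $z\in B$ with $z_i=0$ for $i>2k$. There are
no such points in $D_j$ if $j>k$. If $j\le k$ there are $2j-2+\max(0,2k-4j)$ free
coordinates, giving $\max(4^{j-1},4^{k-j-1})$ points. Hence
\[
\#h^k_{B,C}\le\sum_{j=1}^k\bigl(4^{j-1}+4^{k-j-1}\bigr)<\tfrac5{12}\,4^k .
\]
The $4^{k-1}$ points coming from $D_k$ all have $z_k=1$. So for every $k$, the
measure $\mu^k_{B,C}$ gives mass at least $3/5$ to the clopen set $\{z\mid z_0=1\}$,
and $\mu^k_{B,C}\not\to\mu$. Formula \eqref{formula} fails too, since
$4^{-k}\#h^k_{B,C}\ge1/4$ while $\mu^u(B)\mu^s(C)\le\sum_j2^{-2j-2}=1/12$.

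The step of \cite{KP} that breaks down is in the proof of Lemma 4.4, where $B$ is
approximated in measure by a compact open superset. Any such superset contains
$\overline B$.
\end{example}

The trouble comes only from points at the very edge of $\varphi^k(B)$ or
$\varphi^{-k}(C)$. Fix any $0<\eta\le\epsilon_X/2$, however small, and put
\[
B_k=\{z\mid X^u(z,\eta)\subset\varphi^k(B)\},\qquad
C_k=\{z\mid X^s(z,\eta)\subset\varphi^{-k}(C)\}.
\]
Let $h^{k,\eta}_{B,C}=B_k\cap C_k$, a subset of $h^k_{B,C}$, and let
$\mu^{k,\eta}_{B,C}$ be the uniform probability measure on it.

\begin{thrm}\label{trim}
For all $B$, $C$ as in Definition \ref{defmix},
\[
\lambda^{-2k}\#h^{k,\eta}_{B,C}\to\mu^u(B)\mu^s(C)
\qquad\text{and}\qquad \mu^{k,\eta}_{B,C}\to\mu .
\]
\end{thrm}

We turn to an irreducible Smale space. The spectral decomposition
\cite{smale67,ruelle78} splits $X$ into clopen sets $X_1,\dots,X_I$, cyclically
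permuted by $\varphi$, such that each $(X_i,\varphi^I)$ is a mixing Smale space
(after decreasing $\epsilon_X$ if necessary).

\begin{definition}\label{defirred}
Suppose that $x$ and $y$ lie in the same piece, which we label $X_1$. Given
non-empty, relatively compact open sets $B\subset X^u(x)$ and $C\subset X^s(y)$, put
\[
h^k_{B,C}=\bigcup_{i=0}^{I-1}\varphi^i\bigl(\varphi^{kI}(B)\cap\varphi^{-kI}(C)\bigr).
\]
Likewise, $h^{k,\eta}_{B,C}$ is the union of the images under
$\varphi^0,\dots,\varphi^{I-1}$ of the trimmed set for $(X_1,\varphi^I)$. The uniform
probability measures on these sets are $\mu^k_{B,C}$ and $\mu^{k,\eta}_{B,C}$.
\end{definition}

\begin{thrm}\label{irred}
Suppose that $(X,\varphi)$ is an irreducible Smale space and $B$, $C$ are as in
Definition \ref{defirred}. Put $c=I^2\mu^u(B)\mu^s(C)$ and
$\bar c=I^2\mu^u(\overline B)\mu^s(\overline C)$.
\begin{enumerate}
\item The lower and upper limits of $\lambda^{-2kI}\#h^k_{B,C}$ lie between $c$ and
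$\bar c$, and $\frac{1}{2kI}\log\#h^k_{B,C}\to\log\lambda$.
\item If $\lambda^{-2kI}\#h^k_{B,C}\to c$, as is the case whenever
$\mu^u(\partial B)=\mu^s(\partial C)=0$, then $\mu^k_{B,C}\to\mu$.
\item With no condition on the boundaries,
$\lambda^{-2kI}\#h^{k,\eta}_{B,C}\to c$ and $\mu^{k,\eta}_{B,C}\to\mu$.
\end{enumerate}
\end{thrm}

\begin{remark}
Our $\mu^u$ and $\mu^s$ are normalized so that their local product is $\mu$. If it is
instead the probability measure $I\mu|_{X_1}$, the factor $I^2$ becomes the factor
$I$ of \cite[Theorem 2.7]{KP}.
\end{remark}

\section{Rectangles and the Bowen Measure}

Fix a small $\epsilon_0\le\epsilon_X/2$. A \emph{rectangle} is a non-empty open set
$R\subset X$ of diameter less than $\epsilon_0$ that is closed under the bracket. The
\emph{row} and the \emph{column} of $R$ through $z\in R$ are
\[
[R,z]=R\cap X^u(z,\epsilon_0)\qquad\text{and}\qquad[z,R]=R\cap X^s(z,\epsilon_0).
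\]
If $U$ and $S$ are the row and column through $p$, the bracket is a homeomorphism
$U\times S\to R$, with inverse $z\mapsto([z,p],[p,z])$. It takes the sets
$U\times\{s\}$ to the rows and the sets $\{u\}\times S$ to the columns. So the rows
partition $R$, as do the columns, and \emph{each row meets each column exactly once}.

These are the two classical theorems on which we rely.

\begin{thrm}[Ruelle--Sullivan \cite{ruellesullivan}]\label{RS}
Let $(X,\varphi)$ be irreducible and $\epsilon_0$ small enough. The global unstable
and stable sets carry regular Borel measures $\mu^u$ and $\mu^s$, finite on compact
sets and positive on non-empty open sets, with the following properties.
\begin{enumerate}
\item All rows of a given rectangle have the same $\mu^u$-measure, and all its
columns have the same $\mu^s$-measure.
\item If $U$ is a row and $S$ a column of a rectangle $R$, the bracket
$U\times S\to R$ takes $\mu^u\times\mu^s$ to $\mu|_R$.
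\item $\mu^u\circ\varphi=\lambda\mu^u$ and $\mu^s\circ\varphi=\lambda^{-1}\mu^s$.
\end{enumerate}
\end{thrm}

\begin{thrm}[Bowen \cite{bowen70}]\label{mixing}
If $(X,\varphi)$ is mixing, then so is $\mu$. In particular,
$\int_Af\circ\varphi^k\,d\mu\to\mu(A)\int_Xf\,d\mu$ as $|k|\to\infty$, for every
Borel set $A$ and every $f\in C(X)$.
\end{thrm}

The second holds because $\mu$ is a factor of the Markov measure of a primitive
matrix. Both were first proved for basic sets, by means of Markov partitions. For the
setting of Smale spaces see \cite[Chapter 7]{ruelle78} and \cite{putnam96}; another
construction of the local product is in \cite{artigue}.

Call a rectangle \emph{good} if its diameter is less than $\eta$ and its boundary in
$X$ is $\mu$-null. A standard argument shows that good rectangles detect convergence.

\begin{lem}\label{test}
Let $\nu_k$ be Borel measures on $X$ and $0<c<\infty$. If $\nu_k(R)\to c\mu(R)$ for
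every good rectangle $R$, then $\nu_k\to c\mu$.
\end{lem}

\begin{proof}
For $p\in X$ and small $r$, the sets $R_r=[X^u(p,r),X^s(p,r)]$ are rectangles
shrinking to $p$. Since $\overline{R_r}\subset R_{r'}$ for $r<r'$, their boundaries
are disjoint, so all but countably many are good. Given $f\in C(X)$ and $\epsilon>0$,
we can therefore cover $X$ by good rectangles $R^1,\dots,R^n$ on each of which $f$
varies by less than $\epsilon$. A non-empty finite intersection of good rectangles is
good. By inclusion--exclusion, $\nu_k(P_i)\to c\mu(P_i)$ for the sets
$P_i=R^i\setminus\bigcup_{j<i}R^j$, which partition $X$. Hence
$\limsup_k|\int f\,d\nu_k-c\int f\,d\mu|\le2c\epsilon$.
\end{proof}

\section{Proof of Main Result}

Until the last proof, $(X,\varphi)$ is mixing. We first measure the part of a long
piece of unstable set that lies in a rectangle.

\begin{lem}\label{leaf}
If $E\subset X^u(x)$ is a relatively compact Borel set and $R$ is a good rectangle,
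then $\lambda^{-k}\mu^u(\varphi^k(E)\cap R)\to\mu^u(E)\mu(R)$.
\end{lem}

\begin{proof}
Cutting $E$ into finitely many pieces, we may assume that it lies in a row of some
rectangle. Let $T$ be a column of that rectangle. For $e\in E$ and $t\in T$,
\eqref{contract} gives $d(\varphi^k(e),\varphi^k[e,t])<\theta^k\epsilon_0$. So for
$f\in C(X)$, uniform continuity and Theorems \ref{RS}(2) and \ref{mixing} give
\[
\mu^s(T)\int_Ef\circ\varphi^k\,d\mu^u=\int_{[E,T]}f\circ\varphi^k\,d\mu+o(1)
\longrightarrow\mu^u(E)\mu^s(T)\int_Xf\,d\mu .
\]
Thus the image of $\mu^u|_E$ under $\varphi^k$ converges to $\mu^u(E)\mu$. As
$\mu(\partial R)=0$, the mass it gives to $R$ converges to $\mu^u(E)\mu(R)$. By
Theorem \ref{RS}(3), this mass is $\lambda^{-k}\mu^u(\varphi^k(E)\cap R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trim}]
Let $K\subset B$ be compact, and choose $r>0$ with $X^u(w,r)\subset B$ for all
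$w\in K$. Once $2\eta\theta^k\le r$, \eqref{contract} gives
$X^u(z,2\eta)\subset\varphi^k(B)$ for every $z\in\varphi^k(K)$. So for large $k$,
\begin{equation}\label{deep}
X^u(z,\eta)\subset B_k\qquad\text{for all }z\in\varphi^k(K).
\end{equation}

Fix a good rectangle $R$, with a row $U$ and a column $S$. Let $a_k$ be the number of
rows contained in $B_k$, and $a_k'$ the number of rows meeting $B_k$. The row through
$z$ lies in $X^u(z,\eta)$. Hence a row that meets $B_k$ is contained in
$\varphi^k(B)$, and for large $k$ a row that meets $\varphi^k(K)$ is contained in
$B_k$, by \eqref{deep}. The rows are disjoint and each has measure $\mu^u(U)$, so
\[
\mu^u(\varphi^k(K)\cap R)\ \le\ a_k\,\mu^u(U)\ \le\ a_k'\,\mu^u(U)\ \le\
\mu^u(\varphi^k(B)\cap R).
\]
Divide by $\lambda^k\mu^u(U)$. Since $\mu(R)=\mu^u(U)\mu^s(S)$, Lemma \ref{leaf}
shows that the outer terms then tend to $\mu^u(K)\mu^s(S)$ and $\mu^u(B)\mu^s(S)$. By
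regularity, $\mu^u(K)$ can be taken arbitrarily close to $\mu^u(B)$. Therefore
\[
\lim_k\lambda^{-k}a_k=\lim_k\lambda^{-k}a_k'=\mu^u(B)\mu^s(S).
\]
Let $b_k$ and $b_k'$ be the numbers of columns contained in $C_k$ and meeting $C_k$.
The same argument for $\varphi^{-1}$, which exchanges stable with unstable, gives
\[
\lim_k\lambda^{-k}b_k=\lim_k\lambda^{-k}b_k'=\mu^s(C)\mu^u(U).
\]
Each row meets each column exactly once, so
\[
a_kb_k\ \le\ \#(B_k\cap C_k\cap R)\ \le\ a_k'b_k' ,
\]
and $\lambda^{-2k}\#(h^{k,\eta}_{B,C}\cap R)\to\mu^u(B)\mu^s(C)\mu(R)$. By Lemma
\ref{test},
\[
\lambda^{-2k}\sum_{z\in h^{k,\eta}_{B,C}}\delta_z\longrightarrow\mu^u(B)\mu^s(C)\,\mu .
\]
Taking total masses gives the first assertion, and dividing by them gives the second.
\end{proof}

\begin{proof}[Proof of Theorems \ref{count} and \ref{equi}]
Let $B'\supset\overline B$ and $C'\supset\overline C$ be relatively compact open
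sets. Apply \eqref{deep} to the compact subset $\overline B$ of $B'$, and its stable
counterpart to $\overline C\subset C'$. For large $k$ we obtain
\[
h^{k,\eta}_{B,C}\ \subset\ h^k_{B,C}\ \subset\ h^{k,\eta}_{B',C'} .
\]
By regularity, $\mu^u(B')\mu^s(C')$ can be taken arbitrarily close to
$\mu^u(\overline B)\mu^s(\overline C)$, so Theorem \ref{trim} yields the inequalities
of Theorem \ref{count}. The two bounds are positive and finite, which gives the
growth rate. They are equal when the boundaries are null, which gives
\eqref{formula}.

If \eqref{formula} holds, then $\#h^{k,\eta}_{B,C}/\#h^k_{B,C}\to1$. By the first
inclusion, $\mu^k_{B,C}-\mu^{k,\eta}_{B,C}\to0$ in total variation, and so
$\mu^k_{B,C}\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
For a measure $m$ on $X_1$, put $Am=\frac1I\sum_{i=0}^{I-1}\varphi^i_*m$. The map $A$
is continuous. It restricts to a bijection from the $\varphi^I$-invariant
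probabilities on $X_1$ to the $\varphi$-invariant probabilities on $X$, and it divides
entropy by $I$. So $(X_1,\varphi^I)$ has entropy $\log\lambda^I$ and Bowen measure
$I\mu|_{X_1}$, and it satisfies Theorem \ref{RS} with the measures $I\mu^u$ and
$\mu^s$.

Apply Theorems \ref{count}, \ref{equi} and \ref{trim} to this mixing system, which
contains $B$ and $C$. Each set in Definition \ref{defirred} is the disjoint union of
the images under $\varphi^0,\dots,\varphi^{I-1}$ of the corresponding set in $X_1$.
Passing to this union multiplies the cardinality by $I$ and applies $A$ to the
uniform measure. Since $A(I\mu|_{X_1})=\mu$, all three assertions follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{artigue} A. Artigue, \emph{Self-similar hyperbolicity}, Ergodic Theory
Dynam. Systems \textbf{38} (2018); arXiv:1801.08775.

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms
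of $\mathbb{C}^2$. IV: The measure of maximal entropy and laminar currents}, Invent.
Math. \textbf{112} (1993), 77--125.

\bibitem{bowen70} R. Bowen, \emph{Markov partitions for Axiom A diffeomorphisms},
Amer. J. Math. \textbf{92} (1970), 725--747.

\bibitem{bowen71} R. Bowen, \emph{Periodic points and measures for Axiom A
diffeomorphisms}, Trans. Amer. Math. Soc. \textbf{154} (1971), 377--397.

\bibitem{bowenmarcus} R. Bowen and B. Marcus, \emph{Unique ergodicity for horocycle
foliations}, Israel J. Math. \textbf{26} (1977), 43--67.

\bibitem{KP} D. B. Killough and I. F. Putnam, \emph{Bowen measure from heteroclinic
points}, Canad. J. Math. \textbf{64} (2012); arXiv:1104.1156.

\bibitem{liaowei} G. Liao and J. Wei, \emph{Metric entropy and homoclinic growth
rate}, arXiv:2511.08227.

\bibitem{margulis} G. A. Margulis, \emph{On Some Aspects of the Theory of Anosov
Systems}, Springer, Berlin, 2004.

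\bibitem{mendoza89} L. Mendoza, \emph{Topological entropy of homoclinic closures},
Trans. Amer. Math. Soc. \textbf{311} (1989), 255--266.

\bibitem{PP} J. Parkkonen and F. Paulin, \emph{Equidistribution of common
perpendiculars in negative curvature}, arXiv:2410.09216.

\bibitem{putnam96} I. F. Putnam, \emph{$C^*$-algebras from Smale spaces}, Canad. J.
Math. \textbf{48} (1996), 175--195.

\bibitem{putnam05} I. F. Putnam, \emph{Lifting factor maps to resolving maps}, Israel
J. Math. \textbf{146} (2005), 253--280.

\bibitem{ruelle78} D. Ruelle, \emph{Thermodynamic Formalism}, Addison-Wesley,
Reading, MA, 1978.

\bibitem{ruellesullivan} D. Ruelle and D. Sullivan, \emph{Currents, flows and
diffeomorphisms}, Topology \textbf{14} (1975), 319--327.

\bibitem{smale67} S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer.
Math. Soc. \textbf{73} (1967), 747--817.

\end{thebibliography}

\end{document}
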